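\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{re}{Remark}[section]
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\md}{\,\mathrm d}
\newcommand{\bP}{\overline P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\step}[1]{\medskip\noindent\underline{\bf #1}\par\nopagebreak\smallskip}

\begin{document}
\title{Global regularity and incompressible limit of 2D full compressible Navier--Stokes equations with constant coefficients and large bulk viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We consider a viscous, heat-conducting ideal polytropic gas with constant transport coefficients on $\T=\mathbb R^2/\mathbb Z^2$. We prove that initial data of arbitrary size generate global solutions, provided the bulk viscosity $\nu$ is large. The density need only be bounded and may vanish, and the divergence of the initial velocity need not be small. Given bounds on the total energy and the density, it suffices that $\nu$ exceed a constant times the squared logarithm of the remaining initial norms. The solutions decay exponentially, and they are smooth if the data are smooth with positive density and temperature. We also study the limit $\nu\to\infty$. For ill-prepared data away from vacuum, an initial layer turns the compressible part of the kinetic energy into heat, and we determine how this heat is distributed in space.

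\section{Introduction}

The motion of a viscous, heat-conducting ideal polytropic gas on the unit torus $\T$ is described by
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\[1mm]
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\mu\Delta u+(\mu+\lambda)\nabla\dv u,\\[1mm]
(\rho\theta)_t+\dv(\rho u\theta)+P\dv u=\kappa\Delta\theta+2\mu|\mathbb Du|^2+\lambda(\dv u)^2,
\end{cases}
\end{equation}
together with the initial conditions
\begin{equation}\label{ic}
(\rho,\rho u,\rho\theta)|_{t=0}=(\rho_0,\rho_0u_0,\rho_0\theta_0).
\end{equation}
The unknowns are the density $\rho\ge0$, the velocity $u$ and the temperature $\theta\geq0$. The pressure is $P=R\rho\theta$, and $\mathbb Du$ is the symmetric part of $\nabla u$. The specific heat has been normalized to one. All coefficients are constant, with
\[
R>0,\qquad \kappa>0,\qquad \mu>0,\qquad \nu:=2\mu+\lambda\ge 2\mu .
\]
As in \cite{DM23}, we refer to $\nu$ as the bulk viscosity.

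In one dimension, Kazhikhov--Shelukhin \cite{KS} proved global existence for \eqref{ns} with large data. In higher dimensions, local solutions go back to Nash \cite{Nash}, and global solutions under smallness assumptions were constructed by Matsumura--Nishida \cite{MN}, Hoff \cite{Hoff97} and Huang--Li \cite{HL18}. The whole-plane problem with vacuum at infinity is studied in \cite{FSW}. The large-data theories of weak solutions in \cite{Fei,BD} need constitutive laws that exclude \eqref{ns}. Very recently, Lei--Song \cite{LS1} (see also \cite{LS2}) obtained large strong solutions in two dimensions for models of Vaigant--Kazhikhov type \cite{VK}. In \cite{LS1} the function $\lambda(\rho)$ grows at least almost linearly, and $\kappa=\kappa_0\theta^\alpha$ with $\alpha>0$. Constant coefficients are not covered.

For \emph{barotropic} flows with constant coefficients, Danchin--Mucha \cite{DM17,DM19,DM23} discovered that a large bulk viscosity yields large global solutions in two dimensions. The result of \cite{DM23} allows vacuum and assumes $\|\dv u_0\|_{L^2}=O(\nu^{-1/2})$. Lei--Xiong \cite{LX1} removed this assumption, and slip boundaries and density patches were treated in \cite{LX2,WWZ,LiaoZ}. Liu--Zhang \cite{LZ} corrected the $\nu$-independent estimate of the material acceleration in \cite{DM23}. Their idea is to estimate the material derivative of $\dv u$ in place of the divergence of the material derivative of $u$. These two differ by $\tr(\nabla u)^2$. In the resulting term they move a time derivative off the effective viscous flux, and then use that $\det\nabla u$ belongs to the Hardy space.

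To our knowledge, it has remained open whether a large constant bulk viscosity gives large global solutions of the full system \eqref{ns}. Two obstacles have no barotropic counterpart. First, the conservation of energy does not bound $\int_0^T\|\nabla u\|_{L^2}^2\md t$, and a bound on the density does not bound the pressure. Second, $\nu$ appears in the \emph{source} of the temperature equation. If $\dv u_0\neq0$, that source has size $\nu$ at the initial time. The first aim of this paper is to settle the question by building on the idea of \cite{LZ}.

Fix $\rho^*\geq1$ and $E_*\ge1$. We assume that
\begin{equation}\label{data}
\begin{gathered}
0\le\rho_0\le\rho^*,\qquad u_0\in H^1,\qquad \theta_0\ge0,\qquad \sqrt{\rho_0}\,\theta_0\in L^2,\\
\int_{\T}\rho_0\md x=1,\quad \int_{\T}\rho_0u_0\md x=0,\quad
E:=\int_{\T}\rho_0\Big(\theta_0+\frac{|u_0|^2}2\Big)\md x\in[E_*^{-1},E_*].
\end{gathered}
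\end{equation}
The values of the mass and the momentum are normalizations, obtained by scaling and by a Galilean transformation. With $\nabla^\perp=(-\partial_2,\partial_1)$ and $\overline f$ the mean of $f$, we write
\[
\dot f:=f_t+u\cdot\nabla f,\qquad V:=\dv u,\qquad \omega:=\nabla^\perp\cdot u,\qquad F:=\nu V-(P-\bP).
\]
The size of the data is measured by
\[
M_0:=e+\|\nabla u_0\|_{L^2}+\|\sqrt{\rho_0}\,\theta_0\|_{L^2},\qquad \Lambda:=\log(\nu M_0).
\]

\begin{pro}\label{pro}
There are positive constants $C_0,C,c,m$, depending only on $\mu,\kappa,R,\rho^*$ and $E_*$, with the following property. Let $(\rho,u,\theta)$ be a smooth solution of \eqref{ns}--\eqref{data} on $\T\times[0,T]$ with $\rho,\theta>0$, and suppose that
\begin{equation}\label{thr}
\nu\ge C_0\log^2M_0 .
\end{equation}
Then, for $0<t\le T$,
\begin{gather}
e^{-C(\Lambda^2+t)/\nu}\inf\rho_0\le\rho(x,t)\le2\rho^*,\qquad
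\int_0^T\big(\|u\|_{H^1}^2+\nu\|V\|_{L^2}^2\big)\md s\le C,\label{p1}\\
\|u(t)\|_{H^1}^2+\|\sqrt\rho\,\theta(t)\|_{L^2}^2+\int_0^T\|(F,\omega,\theta-E)\|_{H^1}^2\md s\le(\nu M_0)^C,\label{p2}\\
\|(F,\omega,\theta)(t)\|_{H^1}^2+\int_t^{\min\{t+1,T\}}\big(\|\dot u\|_{H^1}^2+\|\theta\|_{H^2}^2\big)\md s\le C(1+t^{-m}).\label{p3}
\end{gather}
Moreover, for $1\le t\le T$,
\begin{equation}\label{p4}
\|\rho(t)-1\|_{L^2}+\|u(t)\|_{H^1}+\|\theta(t)-E\|_{L^2}\le Ce^{-ct/\nu}.
\end{equation}
\end{pro}

By a weak solution we mean one that satisfies all three equations of \eqref{ns}, as equalities and with the data \eqref{ic}, in the sense of distributions.

\begin{thm}\label{thm1}
There is $C_0=C_0(\mu,\kappa,R,\rho^*,E_*)$ such that, under \eqref{data} and \eqref{thr}, the problem \eqref{ns}--\eqref{ic} has a weak solution on $\T\times(0,\infty)$ with $\theta\ge0$ and $\rho\in C([0,\infty);L^2)$. It conserves mass, momentum and total energy, and satisfies \eqref{p1}--\eqref{p4} with $T=\infty$ for almost every $t$. In addition:
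\begin{itemize}
\item[\rm(i)] If $\rho_0\in W^{1,q}$ for some $q\in(2,\infty)$, then $\rho\in L^\infty(0,T;W^{1,q})$ and $u\in L^r(0,T;W^{2,q})$ for some $r>1$ and all finite $T$.
\item[\rm(ii)] If the data are smooth and $\rho_0,\theta_0>0$, then the unique local smooth solution exists for all time and has the properties above.
\end{itemize}
\end{thm}

\begin{re}
The equations are invariant under $(\rho,u,\theta)\mapsto(\rho,\ell u,\ell^2\theta)(\ell x,\ell^2t)$. In the plane, this scaling preserves the supremum of the density and the total energy. Condition \eqref{thr} depends on all other norms only through a logarithm. Thus, for fixed $\rho^*$ and $E_*$, the quantity $M_0$ may be as large as $\exp\sqrt{\nu/C_0}$. We do not treat arbitrary data for a fixed $\nu$, and we claim uniqueness only for the smooth solutions in (ii).
\end{re}

Our second aim is to describe the limit $\nu\to\infty$. The expected equations are
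\begin{equation}\label{ins}
\begin{cases}
\eta_t+\dv(\eta v)=0,\qquad \dv v=0,\\[1mm]
(\eta v)_t+\dv(\eta v\otimes v)-\mu\Delta v+\nabla\Pi=0,\\[1mm]
(\eta\Theta)_t+\dv(\eta v\Theta)-\kappa\Delta\Theta=2\mu|\mathbb Dv|^2 .
\end{cases}
\end{equation}
The initial temperature for \eqref{ins}, however, is in general not $\theta_0$. If $\inf\rho_0>0$, let $U=U(x,s)$ solve the layer problem
\begin{equation}\label{layer}
\rho_0U_s=\nabla\dv U,\qquad U|_{s=0}=u_0 .
\end{equation}
This is the semigroup generated by the closed form $\|\dv U\|_{L^2}^2$ on $L^2(\rho_0\md x)$. By the spectral theorem, $U(s)$ converges as $s\to\infty$ to the $L^2(\rho_0\md x)$-orthogonal projection $v_0$ of $u_0$ onto the solenoidal fields. The energy identity for \eqref{layer} then shows that
\begin{equation}\label{Q0}
Q_0(x):=\int_0^\infty(\dv U)^2(x,s)\md s\quad\text{satisfies}\quad
\int_{\T}Q_0\md x=\frac12\int_{\T}\rho_0\big(|u_0|^2-|v_0|^2\big)\md x .
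\end{equation}
If $\dv u_0=0$, with or without vacuum, we set $v_0:=u_0$ and $Q_0:=0$.

\begin{thm}\label{thm2}
Fix data satisfying \eqref{data}, and assume that $\dv u_0=0$ or $\inf\rho_0>0$. Let $(\rho^\nu,u^\nu,\theta^\nu)$ be the solutions constructed in Theorem \ref{thm1}. Every sequence $\nu\to\infty$ has a subsequence along which, for all $0<\tau<T<\infty$,
\[
\rho^\nu\to\eta\ \text{ in }C([0,T];L^2),\quad u^\nu\to v\ \text{ in }L^2(\tau,T;H^1),\quad \theta^\nu\rightharpoonup\Theta\ \text{ in }L^2(\tau,T;H^2).
\]
The limit solves \eqref{ins} for $t>0$ in the sense of distributions, has total energy $E$, and satisfies $\eta(0)=\rho_0$. As $t\to0^+$,
\begin{equation}\label{trace}
\|\sqrt\eta\,(v-v_0)(t)\|_{L^2}\to0,\qquad (\eta\Theta)(t)\rightharpoonup\rho_0\theta_0+Q_0\quad\text{weakly as measures}.
\end{equation}
\end{thm}

\begin{re}
For $\rho_0\equiv1$, the field $v_0$ is the Leray projection of $u_0$ and $Q_0=\int_0^\infty|e^{s\Delta}\dv u_0|^2\md s$. In particular, the limit temperature depends on the potential part of $u_0$, although the limit velocity does not retain this part.
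\end{re}

Let us describe the proofs. With $J:=\det\nabla u$, the whole source of the temperature equation equals
\[
S=V(F-\bP)+\mu\omega^2-4\mu J .
\]
In this form $\nu$ no longer appears explicitly, and the only term involving the full gradient is a Jacobian. We combine $\|\sqrt\rho(\theta-E)\|_{L^2}^2$ with the first-order velocity functional of Huang--Li \cite{HL16}, which was used for large $\nu$ in \cite{LX1}. The sum $Y$ obeys a logarithmic Gronwall inequality whose coefficient is the viscous dissipation. A weighted Nash-type inequality and the conservation of energy then give
\[
\int_0^T\|\sqrt\rho(\theta-E)\|_{L^2}^2\md t\le C\Lambda^2 .
\]
Since $\Lambda^2\ll\nu$, the work of the pressure is small, and the viscous dissipation is bounded in turn.

At the second order we use the idea of \cite{LZ}, with one change. We integrate by parts with the \emph{material} derivative and use the identity for $\dot J+VJ$ in Lemma \ref{lem:jac}. The remainder is then again a sum of Jacobians. The same identity handles the differentiated source $S$. No term $\|\sqrt\rho\dot u\|_{L^2}^4$ appears and no Gronwall factor is lost, so the second-order norms are \emph{polynomial} in $\sup Y$. A logarithmic Sobolev inequality now bounds the time integrals of $\|F\|_{L^\infty}$ and $\|\theta-E\|_{L^\infty}$ by $C\Lambda^2$ plus a small multiple of the length of the time interval. This is enough to control the density.

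Section \ref{s2} contains the tools. Proposition \ref{pro} and Theorem \ref{thm1} are proved in Section \ref{s3}, and Theorem \ref{thm2} in Section \ref{s4}.

\section{Preliminaries}\label{s2}

We write $\int f=\int_{\T}f\md x$, $\|\cdot\|_p=\|\cdot\|_{L^p}$ and $\|\cdot\|=\|\cdot\|_2$. Repeated indices are summed. We freely use the standard inequalities
\begin{equation}\label{std}
\begin{gathered}
\|f-\overline f\|_4^2\le C\|f\|\,\|\nabla f\|,\qquad \|f\|_\infty^2\le C\|f\|_{H^1}\|f\|_{H^2},\\
\|\nabla z\|_p\le C_p\big(\|\dv z\|_p+\|\nabla^\perp\cdot z\|_p\big)\quad(1<p<\infty).
\end{gathered}
\end{equation}
If $0\le\rho\le2\rho^*$ and $\int\rho=1$, then $|\overline f|\le|\int\rho f|+\|\rho\|\|f-\overline f\|$, so that
\begin{equation}\label{poi}
\|f\|_{H^1}\le C\Big(\|\nabla f\|+\Big|\int\rho f\Big|\Big).
\end{equation}

The next lemma rests on the frequency splitting used in \cite{BG,Des}.

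\begin{lem}\label{lem:log}
For $N\ge e$,
\begin{align}
\|fh\|&\le C\|f\|_{H^1}\big(\sqrt{\log N}\,\|h\|+N^{-1/2}\|h\|_4\big),\label{prod}\\
\|f\|_\infty&\le C\sqrt{\log N}\,\|f\|_{H^1}+CN^{-1/2}\|\nabla f\|_4 .\label{bw}
\end{align}
If $0\le\rho\le2\rho^*$ and $\int\rho|f|\le2E_*$, then $y:=\int\rho f^2$ satisfies
\begin{equation}\label{nash}
y(1+y)\le C(\rho^*,E_*)\|f\|_{H^1}^2\log(e+y).
\end{equation}
\end{lem}
\begin{proof}
Let $f_N$ be the mollification of $f$ at scale $1/N$. The Cauchy--Schwarz inequality for the Fourier series gives $\|f_N\|_\infty\le C\sqrt{\log N}\|f\|_{H^1}$. We also have $\|f-f_N\|\le CN^{-1}\|\nabla f\|$, and hence $\|f-f_N\|_4\le CN^{-1/2}\|\nabla f\|$. Morrey's inequality gives $\|f-f_N\|_\infty\le CN^{-1/2}\|\nabla f\|_4$. These bounds imply \eqref{prod} and \eqref{bw}. Finally,
\[
y=\int\rho ff_N+\int\rho f(f-f_N)\le C\|f\|_{H^1}\big(\sqrt{\log N}+N^{-1}\sqrt y\big).
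\]
Take $N=e+y$, square, and add the trivial bound $y\le2\rho^*\|f\|^2$.
\end{proof}

For vector fields $u$ and $z$, set
\[
\cJ(u,z):=\dv u\,\dv z-\partial_iu_k\partial_kz_i=\nabla^\perp u_1\cdot\nabla z_2+\nabla^\perp z_1\cdot\nabla u_2 .
\]
Thus $\cJ(u,u)=2J$. By \cite[Theorem II.1]{CLMS}, the Hardy--BMO duality and the embedding $H^1\subset\mathrm{BMO}$,
\begin{equation}\label{clms}
\Big|\int f\,\cJ(u,z)\Big|\le C\|\nabla f\|\,\|\nabla u\|\,\|\nabla z\| .
\end{equation}

\begin{lem}\label{lem:jac}
For smooth $u$, $z$ and $f$, one has $\dt\int f=\int(\dot f+Vf)$ and
\begin{gather}
\dv\dot u=\dot V+V^2-2J,\qquad \nabla^\perp\cdot\dot u=\dot\omega+V\omega,\qquad \dot J+VJ=\cJ(u,\dot u),\label{id1}\\
\int z\cdot\big[\partial_t\nabla f+\partial_k(u_k\nabla f)\big]=-\int\dot f\dv z-\int f\,\cJ(u,z).\label{id2}
\end{gather}
\end{lem}
\begin{proof}
The matrix $\mathsf M=(\partial_ku_i)_{ik}$ satisfies $\nabla\dot u=\dot{\mathsf M}+\mathsf M^2$ and $\mathsf M^2=V\mathsf M-J\,\mathrm{Id}$. Taking the trace and the antisymmetric part gives the first two identities in \eqref{id1}. The third follows from
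\[
\dot J=\tr\mathsf M\,\tr\dot{\mathsf M}-\tr(\mathsf M\dot{\mathsf M}),\qquad \tr\mathsf M\,\tr\mathsf M^2-\tr\mathsf M^3=VJ .
\]
The $i$-th component of the bracket in \eqref{id2} is $\partial_i\dot f+V\partial_if-\partial_iu_k\partial_kf$. When we integrate by parts, the two terms containing $z\cdot\nabla V$ cancel.
\end{proof}

We also need a Beale--Kato--Majda type inequality (see \cite{HLX11} and \cite[Lemma 2.4]{LZ}).

\begin{lem}\label{lem:bkm}
For $2<q<\infty$ and $u\in W^{2,q}$,
\[
\|\nabla u\|_\infty\le C(\|V\|_\infty+\|\omega\|_\infty)\log(e+\|\nabla^2u\|_q)+C\|\nabla u\|+C.
\]
\end{lem}

The last lemma is the classical local theory (see \cite{Nash,MN,Serre}), in its periodic form.

\begin{lem}\label{lem:loc}
Smooth data with $\rho_0,\theta_0>0$ generate a unique smooth solution with $\rho,\theta>0$ on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\|(\rho,u,\theta)\|_{H^3}+\|(\rho^{-1},\theta^{-1})\|_\infty$ is unbounded on $[0,T^*)$.
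\end{lem}

\section{Global estimates and global existence}\label{s3}

In this section $C$ and $c$ depend only on $\mu,\kappa,R,\rho^*$ and $E_*$, unless stated otherwise. By \eqref{thr},
\[
\nu\ge C_0,\qquad \Lambda^2/\nu\le2\nu^{-1}\log^2\nu+2/C_0 .
\]
We may therefore make $\nu^{-1}$ and $\Lambda^2/\nu$ as small as we wish by enlarging $C_0$.

Let $(\rho,u,\theta)$ be as in Proposition \ref{pro}, and put $\sigma:=\theta-E$. In Lemmas \ref{l1}--\ref{l5} we make the bootstrap assumptions
\begin{equation}\label{boot}
\rho\le2\rho^*\ \text{ on }\T\times[0,T],\qquad \int_0^T\|\sqrt\rho\,\sigma\|^2\md t\le\nu .
\end{equation}
Since $2\mu|\mathbb Du|^2+\lambda V^2=\nu V^2+\mu\omega^2-4\mu J$, the last two equations of \eqref{ns} read
\begin{equation}\label{eqs}
\rho\dot u=\nabla F+\mu\nabla^\perp\omega,\qquad
\rho\dot\theta-\kappa\Delta\theta=S=V(F-\bP)+\mu\omega^2-4\mu J .
\end{equation}
We work with the functionals
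\begin{gather*}
K:=\tfrac12\|\sqrt\rho u\|^2,\qquad D:=\mu\|\omega\|^2+\nu\|V\|^2,\qquad A^2:=\mu\|\omega\|^2+\nu^{-1}\|F\|^2,\\
y:=\|\sqrt\rho\,\sigma\|^2,\qquad B:=\|\sqrt\rho\,\dot u\|,\qquad Y:=A^2+y,\qquad X:=B^2+\|\sigma\|_{H^1}^2 .
\end{gather*}
Conservation of mass, momentum and energy gives $\int\rho=1$, $\int\rho u=\int\rho\dot u=0$ and $\int\rho\sigma=-K$. As $\theta>0$, we have $K\le E$, $\int\rho|\sigma|\le2E$ and $0\le\bP\le RE$. Moreover,
\begin{equation}\label{pres}
\nu V-F=P-\bP=RE(\rho-1)+R\rho\sigma+RK .
\end{equation}
Both $F$ and $\omega$ have mean zero. Hence \eqref{poi} and \eqref{eqs} yield
\begin{equation}\label{b1}
\|u\|_{H^1}^2+K\le CD,\qquad \|F\|_{H^1}+\|\omega\|_{H^1}\le CB,\qquad \|\sigma\|_{H^1}^2\le C(\|\nabla\theta\|^2+D),
\end{equation}
where the last bound uses $K^2\le EK$. By \eqref{pres}, $\|P-\bP\|^2\le C(1+y)$. Therefore
\begin{equation}\label{b2}
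D\le C(1+Y),\qquad 1+Y\le C(1+y+D),\qquad Y\le CX .
\end{equation}
Finally, $\dot P=R\rho\dot\theta-PV$, so differentiating $\nu V=F+P-\bP$ gives
\begin{equation}\label{W}
\nu W=\dot F+G,\qquad W:=\dot V+V^2=\dv\dot u+2J,\qquad G:=V(F-\bP)+R\rho\dot\theta-\bP'.
\end{equation}

\begin{lem}\label{l1}
With $H:=\int(\rho\log\rho-\rho+1)$, we have
\begin{equation}\label{en}
(K+REH)'+\tfrac12D\le C\nu^{-1}y,\qquad \int_0^TD\md t\le C .
\end{equation}
\end{lem}
\begin{proof}
We have $K'+D=\int PV$ and $H'=-\int\rho V$. Thus
\[
(K+REH)'+D=R\int\rho\sigma V\le\tfrac12D+C\nu^{-1}y .
\]
Now integrate in time and use \eqref{boot}.
\end{proof}

\begin{lem}\label{l2}
We have
\begin{equation}\label{first}
Y'+cX\le CD(1+Y)\log(e+Y).
\end{equation}
In addition, for every $\varepsilon\in(0,1)$,
\begin{equation}\label{corr}
\Big|\int FJ\Big|+\Big|\int S\sigma\Big|\le\varepsilon X+C_\varepsilon D(1+Y)\log(e+Y).
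\end{equation}
\end{lem}
\begin{proof}
We estimate the velocity and the temperature in turn.

\step{Step 1. The velocity}
Test the first equation of \eqref{eqs} with $\dot u$. By \eqref{id1},
\[
B^2=-\int F(W-2J)-\mu\int\omega(\dot\omega+V\omega).
\]
Insert \eqref{W} and $\rho\dot\theta=\kappa\Delta\theta+S$. Since $\overline F=0$, we obtain
\[
\frac12(A^2)'+B^2=2\int FJ-\frac\mu2\int V\omega^2+\frac{R\kappa}\nu\int\nabla F\cdot\nabla\theta-\frac1\nu\int\Big(\frac12VF^2-\bP VF+RFS\Big).
\]
Here $FS=VF^2-\bP VF+\mu F\omega^2-4\mu FJ$. By \eqref{std}, \eqref{clms} and \eqref{b1},
\begin{gather*}
\Big|\int FJ\Big|+\Big|\int V\omega^2\Big|\le CBD,\qquad \Big|\int VF\Big|\le CBD^{1/2},\\
\frac1\nu\int\big(|V|F^2+|F|\omega^2\big)\le\frac C\nu\|F\|\,\|\nabla u\|\,B\le CABD^{1/2}.
\end{gather*}
In view of \eqref{b2}, it follows that
\begin{equation}\label{A}
\tfrac12(A^2)'+B^2\le(\varepsilon+C\nu^{-1})X+C_\varepsilon D(1+Y).
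\end{equation}
The bound on $\int FJ$ in \eqref{corr} follows as well.

\step{Step 2. The temperature}
Testing the second equation of \eqref{eqs} with $\sigma$ gives
\begin{equation}\label{y}
\tfrac12y'+\kappa\|\nabla\theta\|^2=\int S\sigma .
\end{equation}
By \eqref{clms},
\[
\Big|\int(\bP V+4\mu J)\sigma\Big|\le C(D^{1/2}+D)\|\sigma\|_{H^1}.
\]
For the rest of $S$, let $\xi:=(\nu^{-1/2}F,\sqrt\mu\,\omega)$. Then $\|\xi\|=A$ and $\|\xi\|_4^2\le CAB$. Apply \eqref{prod} with $N=e+D$:
\begin{align*}
\Big|\int(VF+\mu\omega^2)\sigma\Big|\le D^{1/2}\|\sigma\xi\|
&\le\frac\varepsilon4\|\sigma\|_{H^1}^2+C_\varepsilon\Big(DA^2\log(e+D)+\frac D{e+D}AB\Big)\\
&\le\frac\varepsilon4X+C_\varepsilon DA^2\log(e+D).
\end{align*}
In the last step we used $D/(e+D)\le D^{1/2}$. Together with \eqref{b2}, this proves \eqref{corr}.

Add \eqref{A} and \eqref{y}. By \eqref{b1}, $B^2+\kappa\|\nabla\theta\|^2\ge cX-CD$. Choosing $\varepsilon$ small and $\nu$ large gives \eqref{first}.
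\end{proof}

\begin{lem}\label{l3}
For $0\le s\le t\le T$,
\begin{gather}
\log(e+Y(t))\le C\log(e+Y(s)),\qquad \log(e+Y(t))\le C\Lambda,\label{c1}\\
\int_0^T\frac X{1+Y}\md t\le C\Lambda,\qquad \int_0^Ty\md t\le C\Lambda^2,\label{c2}\\
\int_0^{\min\{1,T\}}(1+Y)^{3/4}\md t\le C,\qquad Y(t)\le C(1+t^{-C}).\label{c3}
\end{gather}
\end{lem}
\begin{proof}
By \eqref{first}, $(\log\log(e+Y))'\le CD$. By \eqref{b2}, $Y(0)\le C\nu M_0^2$. So \eqref{c1} follows from \eqref{en}. Dividing \eqref{first} by $1+Y$ and integrating gives the first bound in \eqref{c2}. Next, by \eqref{nash} and \eqref{b2},
\begin{equation}\label{key}
y=\frac{y(1+y)+yD}{1+y+D}\le C\,\frac{X\log(e+Y)}{1+Y}+D .
\end{equation}
Integrating \eqref{key} yields the second bound in \eqref{c2}.

Dividing \eqref{first} by $(1+Y)^{9/8}$ shows that $\int_0^TX(1+Y)^{-9/8}\md t\le C$. Also, by \eqref{b2} and \eqref{key},
\[
(1+Y)^{3/4}\le C(1+D)+Cy(1+Y)^{-1/4}\le C\big(1+D+X(1+Y)^{-9/8}\big).
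\]
This gives the first bound in \eqref{c3}. With $\tau=\min\{1,t\}$, there is then some $s\in(0,\tau)$ such that $Y(s)\le C\tau^{-4/3}$. The second bound in \eqref{c3} follows from \eqref{c1}.
\end{proof}

We come to the second-order estimate. It is essential that its right-hand side be polynomial.

\begin{lem}\label{l4}
Let $[a,b]\subset[0,T]$ with $b-a\le2$, and let $\mathcal Y:=1+\sup_{[a,b]}Y$. Then
\begin{equation}\label{second}
\sup_{[a,b]}\,(t-a)X+\int_a^b\Big[X+(t-a)\big(\nu\|W\|^2+\|\dot u\|_{H^1}^2+\|\sigma\|_{H^2}^2\big)\Big]\md t\le C\mathcal Y^4 .
\end{equation}
\end{lem}
\begin{proof}
Set
\[
\Gamma:=\nu\|W\|^2+\mu\|\nabla^\perp\cdot\dot u\|^2+\|\sqrt\rho\,\dot\theta\|^2,\qquad
\Xi:=(1+Y)\big(1+X+\|\sigma\|_\infty^2\big).
\]

\step{Step 1. Auxiliary bounds}
By \eqref{std} and \eqref{b1}, $\|\omega\|_4^4+\nu^{-2}\|F\|_4^4\le CA^2B^2$. By \eqref{pres},
\[
\|P-\bP\|_4^4\le\|P-\bP\|^2\|P-\bP\|_\infty^2\le C\Xi .
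\]
Hence $\nu^2\|V\|_4^4\le C\Xi$ and $\|VF\|^2\le(\nu\|V\|_4^2)(\nu^{-1}\|F\|_4^2)\le C\Xi$. Consequently,
\begin{equation}\label{x1}
\|\nabla u\|_4^4+\|V(F-\bP)\|^2+\|S\|^2\le C\Xi .
\end{equation}
Recall that $\bP'=R\int\rho\dot\theta$, $\dv\dot u=W-2J$, $\int\rho\dot u=0$ and $\kappa\Delta\theta=\rho\dot\theta-S$. Thus \eqref{x1} implies
\begin{equation}\label{x2}
\|G\|^2+|\bP'|^2+\|\dot u\|_{H^1}^2+\|\sigma\|_{H^2}^2\le C(\Gamma+\Xi).
\end{equation}

\step{Step 2. The material acceleration}
As in \cite{Hoff95}, apply $\partial_t+\partial_k(u_k\,\cdot\,)$ to the first equation of \eqref{eqs} and test with $\dot u$. Let $\dot u^\perp=(-\dot u_2,\dot u_1)$, so that $\dot u\cdot\nabla^\perp f=-\dot u^\perp\cdot\nabla f$ and $\dv\dot u^\perp=-\nabla^\perp\cdot\dot u$. Two applications of \eqref{id2} give
\[
\frac12(B^2)'=-\int\dot F\dv\dot u-\int F\cJ(u,\dot u)-\mu\int\dot\omega\,\nabla^\perp\cdot\dot u+\mu\int\omega\,\cJ(u,\dot u^\perp).
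\]
Following \cite{LZ}, we express $\dv\dot u$ through $\dot V$ and move the time derivative off $F$ in the Jacobian term. By \eqref{W} and \eqref{id1},
\[
-\int\dot F\dv\dot u=-\nu\|W\|^2+\int GW+2\dt\int FJ-2\int F\cJ(u,\dot u).
\]
Since $\dot\omega=\nabla^\perp\cdot\dot u-V\omega$, we arrive at
\begin{align}
&\dt\Big(\frac12B^2-2\int FJ\Big)+\nu\|W\|^2+\mu\|\nabla^\perp\cdot\dot u\|^2\nonumber\\
&\quad=\int GW-3\int F\cJ(u,\dot u)+\mu\int\omega\,\cJ(u,\dot u^\perp)+\mu\int V\omega\,\nabla^\perp\cdot\dot u\nonumber\\
&\quad\le\|G\|\,\|W\|+C\big(B\|\nabla u\|+\|\nabla u\|_4^2\big)\|\nabla\dot u\|\nonumber\\
&\quad\le C\nu^{-1/2}(\Gamma+\Xi)+C\,\Xi^{1/2}(\Gamma+\Xi)^{1/2}.\label{x3}
\end{align}
Here we used \eqref{clms}, \eqref{x1} and \eqref{x2}.

\step{Step 3. The temperature gradient}
Test the second equation of \eqref{eqs} with $\dot\theta$. Since $\int S\dot\theta=\dt\int S\sigma-\int(\dot S+VS)\sigma$, we get
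\[
\dt\Big(\frac\kappa2\|\nabla\theta\|^2-\int S\sigma\Big)+\|\sqrt\rho\,\dot\theta\|^2\le C\|\nabla u\|\,\|\nabla\theta\|_4^2+\|\sigma\|_\infty\|\dot S+VS\|_1 .
\]
By \eqref{id1} and \eqref{W},
\[
\dot S+VS=W(F-\bP)+\nu VW-V(G+\bP')+\mu\omega\big(2\nabla^\perp\cdot\dot u-V\omega\big)-4\mu\cJ(u,\dot u).
\]
The first two terms carry all the large factors. For them,
\[
\|W\|\,\|F\|+\nu\|V\|\,\|W\|\le(A+D^{1/2})\,\Gamma^{1/2}.
\]
The other terms are covered by \eqref{x1} and \eqref{x2}, and we find
\[
\|\dot S+VS\|_1\le C(1+Y)^{1/2}(\Gamma+\Xi)^{1/2}.
\]
Also $\|\nabla\theta\|_4^2\le CX^{1/2}(\Gamma+\Xi)^{1/2}$. Therefore
\begin{equation}\label{x4}
\dt\Big(\frac\kappa2\|\nabla\theta\|^2-\int S\sigma\Big)+\|\sqrt\rho\,\dot\theta\|^2\le C\,\Xi^{1/2}(\Gamma+\Xi)^{1/2}.
\end{equation}

\step{Step 4. Proof of (\ref{second})}
Let
\[
Z:=\frac12B^2+\frac\kappa2\|\nabla\theta\|^2-2\int FJ-\int S\sigma .
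\]
For large $\nu$, \eqref{x3} and \eqref{x4} give $Z'+\frac12\Gamma\le C\Xi$. By \eqref{std} and \eqref{x2}, $\|\sigma\|_\infty^2\le CX^{1/2}(\Gamma+\Xi)^{1/2}$. Young's inequality then yields
\begin{equation}\label{x5}
\Xi\le\varepsilon\Gamma+C_\varepsilon(1+Y)^2(1+X)\qquad(0<\varepsilon<1).
\end{equation}
Hence, on $[a,b]$,
\begin{equation}\label{x6}
Z'+\tfrac14\Gamma\le C\mathcal Y^2(1+X).
\end{equation}
By \eqref{corr}, \eqref{b1} and \eqref{b2}, we have $cX-C\mathcal Y^3\le Z\le CX+C\mathcal Y^3$. By \eqref{first} and \eqref{en}, $\int_a^bX\md t\le C\mathcal Y^2$. Multiplying \eqref{x6} by $t-a$ and integrating, we obtain
\[
\sup_{[a,b]}\,(t-a)X+\int_a^b(t-a)\Gamma\md t\le C\mathcal Y^4 .
\]
Together with \eqref{x2} and \eqref{x5}, this proves \eqref{second}.
\end{proof}

For $2<q<\infty$, put
\[
\mathcal N_q:=\|(F,\omega,\sigma)\|_{W^{1,q}},\qquad g:=\|(F,\omega,\sigma)\|_\infty .
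\]

\begin{lem}\label{l5}
For each $q\in(2,\infty)$ there is $r=r(q)>1$ such that $\|\mathcal N_q\|_{L^r(a,b)}\le C_q\mathcal Y^2$, in the notation of Lemma \ref{l4}. Moreover, for $0\le t_1\le t_2\le T$ and $0<\delta\le1$,
\begin{equation}\label{g}
\int_{t_1}^{t_2}g\md t\le C\delta^{-1}\Lambda^2+C(\delta+\nu^{-1})(t_2-t_1).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eqs}, $\|(F,\omega)\|_{W^{1,q}}\le C_q\|\rho\dot u\|_q$. Let $\alpha=1/(q-1)$ and $\mathcal H=\|\dot u\|_{H^1}^2+\|\sigma\|_{H^2}^2$. Interpolating $L^q$ between $L^2$ and $L^{2q}$ gives
\[
\mathcal N_q\le C_qX^{\alpha/2}\mathcal H^{(1-\alpha)/2}\le C_q(t-a)^{-(1-\alpha)/2}\big(X+(t-a)\mathcal H\big)^{1/2}.
\]
The first assertion follows from \eqref{second} and H\"older's inequality, for any $1<r<2/(2-\alpha)$.

Cover $[t_1,t_2]$ by intervals of length at most one. By \eqref{c1},
\[
\int_{t_1}^{t_2}\mathcal N_4\md t\le e^{C_1\Lambda}(1+t_2-t_1)
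\]
for a constant $C_1$. Use \eqref{bw} with $N=\nu^2e^{2C_1\Lambda}$, for which $\log N\le C\Lambda$. This gives
\[
\int_{t_1}^{t_2}g\md t\le C\int_{t_1}^{t_2}\sqrt{\Lambda X}\md t+C\nu^{-1}(1+t_2-t_1).
\]
Now $\sqrt{\Lambda X}\le\delta(1+Y)+\delta^{-1}\Lambda X/(1+Y)$. By \eqref{b2}, \eqref{en} and \eqref{c2},
\[
\int_{t_1}^{t_2}(1+Y)\md t\le C(t_2-t_1+\Lambda^2).
\]
Using \eqref{c2} once more, we obtain \eqref{g}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{pro}]
We first improve \eqref{boot}. By \eqref{c2}, $\int_0^Ty\md t\le\nu/2$ if $C_0$ is large. For the density we use the damping argument of Zlotnik \cite{Zl}. Along a particle path, \eqref{pres} gives
\[
\nu\dt\log\rho=-\nu V\le-RE(\rho-1)+Cg .
\]
Suppose that $\rho>\frac32\rho^*$ on this path at a time $t_2$. Let $t_1<t_2$ be the last time at which $\rho=\frac32\rho^*$. On $[t_1,t_2]$ we have $\rho-1\ge\frac12$, so \eqref{g} implies
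\[
\nu\log\frac{2\rho(t_2)}{3\rho^*}\le C\delta^{-1}\Lambda^2+\Big(C(\delta+\nu^{-1})-\frac{RE}2\Big)(t_2-t_1).
\]
Fix $\delta$ small and then take $C_0$ large. The last term is then nonpositive, and
\[
\rho\le\tfrac32\rho^*e^{C\Lambda^2/\nu}\le\tfrac74\rho^* .
\]
By continuity in $T$, the assumptions \eqref{boot} hold on the whole interval, and so do Lemmas \ref{l1}--\ref{l5}.

By \eqref{pres}, $\nu\|V\|_\infty\le C(1+g)$. Thus
\begin{equation}\label{Vinf}
\int_0^t\|V\|_\infty\md s\le C\nu^{-1}(\Lambda^2+t).
\end{equation}
This and \eqref{en} prove \eqref{p1}. The bound \eqref{p2} follows from \eqref{c1} and \eqref{c2}. For \eqref{p3}, use \eqref{c3} and apply Lemma \ref{l4} with $a=t-\frac12\min\{1,t\}$ and $b=\min\{t+1,T\}$.

It remains to prove \eqref{p4}. For $t\ge1$ we have $Y\le C$, so \eqref{first} becomes $Y'+cX\le C_2D$. Set
\[
\mathcal L:=Y+2(C_2+1)(K+REH).
\]
By \eqref{en} and $y\le CX$, we have $\mathcal L'+c(X+D)\le0$ for large $\nu$. Since $0\le\rho\le2\rho^*$, the functional $H$ is comparable to $\|\rho-1\|^2$. By \eqref{pres},
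\[
\|\rho-1\|^2\le C\big(\nu^2\|V\|^2+\|F\|^2+y+K^2\big)\le C\nu(D+X).
\]
Hence $\mathcal L\le C\nu(D+X)$, and $\mathcal L(t)\le Ce^{-ct/\nu}$. Again by \eqref{pres}, $\|u\|_{H^1}^2\le C\mathcal L$. Finally, $\|\sigma\|^2\le y+\|\rho-1\|\,\|\sigma\|_4^2$, and $\|\sigma\|_4$ is bounded by \eqref{p3}. This proves \eqref{p4}.
\end{proof}

The density gradient is estimated by the logarithmic argument of \cite{HLX12}.

\begin{lem}\label{l6}
In the setting of Proposition \ref{pro}, let $2<q<\infty$ and let $r$ be as in Lemma \ref{l5}. Then $\|\rho\|_{L^\infty(0,T;W^{1,q})}$ and $\|u\|_{L^r(0,T;W^{2,q})}$ are bounded in terms of $q,\nu,M_0,\|\nabla\rho_0\|_q$ and an upper bound for $T$.
\end{lem}
\begin{proof}
Let $\Phi=e+\|\nabla\rho\|_q$. Since $\nu\nabla V=\nabla F+R\rho\nabla\theta+R\theta\nabla\rho$ and $g\le C\mathcal N_q$,
\[
\|\nabla^2u\|_q\le C(1+\mathcal N_q)\Phi,\qquad \|V\|_\infty+\|\omega\|_\infty\le C(1+\mathcal N_q).
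\]
The continuity equation gives $\Phi'\le C\|\nabla u\|_\infty\Phi+C\|\nabla^2u\|_q$. By Lemma \ref{lem:bkm},
\[
(\log\Phi)'\le C(1+\mathcal N_q)\log(e+\mathcal N_q)\log\Phi .
\]
The coefficient is integrable by Lemma \ref{l5}, and Gronwall's inequality concludes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Here $\nu$ is fixed, and the bounds may depend on it.

\step{Step 1. Smooth data}
Suppose that $T^*<\infty$ in Lemma \ref{lem:loc}, and let $I=[T^*/2,T^*)$. By \eqref{p1}, the density is bounded above and below. The viscous heating is nonnegative, so the minimum principle and \eqref{Vinf} give
\[
\theta\ge\inf\theta_0\,\exp\Big(-R\int_0^t\|V\|_\infty\md s\Big)\geq c>0\qquad\text{on }[0,T^*).
\]
By Lemma \ref{l6} and \eqref{p3}, we have $\rho\in L^\infty(I;W^{1,p})$ for all $p<\infty$, $\theta\in L^\infty(I;H^1)$ and $u\in L^\infty(I;H^2)$. So $\rho_t$ and $S$ belong to $L^\infty(I;L^p)$, and $\rho$ is H\"older continuous on $\T\times I$.

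Divide the last two equations of \eqref{ns} by $\rho$. The $L^p$ theory of parabolic systems with uniformly continuous leading coefficients \cite{Sol} applies, first to $\theta$ and then to $u$. It gives the case $k=1$ of
\begin{equation}\label{Rk}
(\rho,u,\theta)\in L^\infty(I;W^{k,p}),\qquad (u,\theta)\in L^p(I;W^{k+1,p})\qquad\text{for all }2\leq p<\infty .
\end{equation}
Assume \eqref{Rk} for some $k\geq1$, and differentiate the two parabolic equations $k$ times. All lower-order terms lie in $L^p(\T\times I)$, with the possible exception of $R\rho^{-1}\theta\,\nabla^{k+1}\rho$ in the velocity equation. Hence, for $t\in I$,
\[
\int_{T^*/2}^t\|\nabla^{k+2}(u,\theta)\|_p^p\md s\le C+C\int_{T^*/2}^t\|\nabla^{k+1}\rho\|_p^p\md s .
\]
Differentiating the continuity equation $k+1$ times and using $\nabla u\in L^1(I;L^\infty)$, we get
\[
\|\nabla^{k+1}\rho(t)\|_p^p\le C+C\int_{T^*/2}^t\|\nabla^{k+2}u\|_p^p\md s .
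\]
Gronwall's inequality and the parabolic estimates now give \eqref{Rk} for $k+1$. The case $k=3$ contradicts Lemma \ref{lem:loc}. This proves (ii).

\step{Step 2. Approximation of general data}
With a standard mollifier $j_n$, set
\[
\rho_0^n=\Big(1-\frac1n\Big)\rho_0*j_n+\frac1n,\qquad u_0^n=u_0*j_n-\int\rho_0^n\,(u_0*j_n).
\]
Then $\max\{1/n,\inf\rho_0\}\le\rho_0^n\le\rho^*$. By density and a diagonal argument, there are smooth $\theta_0^n>0$ with $\sqrt{\rho_0^n}\,\theta_0^n\to\sqrt{\rho_0}\,\theta_0$ in $L^2$. The quantities $E$ and $M_0$ of these data converge to those of the given data. After replacing $E_*$ by $2E_*$ and enlarging $C_0$, Step 1 provides global smooth solutions $(\rho^n,u^n,\theta^n)$ that satisfy the estimates above uniformly in $n$.

Fix $0<\tau<T<\infty$. Along a subsequence, $(u^n,\theta^n,F^n)\rightharpoonup(u,\theta,F)$ in $L^2(0,T;H^1)$. By \eqref{p2} and \eqref{p3}, $u^n_t=\dot u^n-u^n\cdot\nabla u^n$ is bounded in $L^2(\tau,T;L^2)$. Hence $u^n\to u$ in $C([\tau,T];L^2)$, and also in $L^2(0,T;L^2)$.

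The functions $\rho^n$, $(\rho^n)^2$ and $P^n$ are bounded in $L^\infty(0,T;L^2)$. By the equations, their time derivatives are bounded in $L^2(0,T;H^{-2})$. They therefore converge in $C([0,T];H^{-1})$ to limits $\rho$, $\zeta$ and $P$, with $\zeta\ge\rho^2$ by convexity. We may thus pass to the limit in their products with $u^n$, $\theta^n$ and $F^n$. In particular, $P=R\rho\theta$ and $\nu V=F+P-\bP$, and $(\rho,u)$ solves the continuity equation. By \cite{DL}, it does so in the renormalized sense, and $\rho\in C([0,\infty);L^2)$.

\step{Step 3. Strong convergence}
We use the effective flux argument of Lions \cite{Lions}. Since $\theta\ge0$,
\[
\lim_{n\to\infty}\nu\int_0^t\!\!\int\rho^nV^n=\int_0^t\!\!\int\big(\rho F+R\zeta\theta-\rho\bP\big)\ge\nu\int_0^t\!\!\int\rho V .
\]
The identity $\dt\int\rho\log\rho=-\int\rho V$ holds for the approximations and for the limit. It follows that
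\[
\limsup_{n\to\infty}\int(\rho^n\log\rho^n)(t)\le\int(\rho\log\rho)(t).
\]
By uniform convexity, $\rho^n(t)\to\rho(t)$ in $L^2$ for every $t$. So $\sqrt{\rho^n}\theta^n\rightharpoonup\sqrt\rho\,\theta$ in $L^2(\T\times(0,T))$. The norms converge too, because $\int_0^T\!\int P^n\theta^n\to\int_0^T\!\int P\theta$. Hence $P^n\to P$ in $L^2(\T\times(0,T))$.

Now $F^n$ and $\omega^n$ converge in $L^2(0,T;H^{-1})$ and are bounded in $L^2(0,T;H^1)$. They therefore converge in $L^2(\T\times(0,T))$, and so do $V^n$ and $\nabla u^n$. We can thus pass to the limit in every term of \eqref{ns} and in the conservation laws. The bounds \eqref{p1}--\eqref{p4} survive by lower semicontinuity, and (i) follows from Lemma \ref{l6}.
\end{proof}

\section{Initial layer and the incompressible limit}\label{s4}

In this section the data are fixed. Constants may depend on them, but not on $\nu$, and we mostly omit the superscript $\nu$. By lower semicontinuity, the solutions constructed above inherit from \eqref{c2} and \eqref{c3} the bounds
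\begin{equation}\label{inh}
\int_0^1\|\sqrt\rho\,\theta\|^2\md t\le C\log^2\nu,\qquad \int_0^1\|\sqrt\rho\,\theta\|^{3/2}\md t\le C .
\end{equation}
We also have, for large $\nu$,
\begin{equation}\label{L1}
\int_0^t\|\theta\|_1\md s\le C\sqrt t\qquad(0\le t\le1).
\end{equation}
Indeed, if $\inf\rho_0>0$, then \eqref{p1} gives $\rho\ge\frac12\inf\rho_0$ for $t\le1$, while $\int\rho\theta\le E$. If $\dv u_0=0$, then also $\dv u_0^n=0$, so $Y(0)$ is bounded independently of $\nu$ by \eqref{b2}. In this case \eqref{c1} and \eqref{first} bound $\theta$ in $L^2(0,1;H^1)$.

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
We first pass to the limit for positive times, and then identify the initial data.

\step{Step I. Convergence for positive times}
On $(\tau,T)$, the bound \eqref{p3} controls $(F,\omega,\theta)$ in $L^\infty H^1$ and $\theta$ in $L^2H^2$. It follows that $\|V\|_4\le C\nu^{-1}$ there, and that $u_t=\dot u-u\cdot\nabla u$ is bounded in $L^2L^2$. Along a subsequence, therefore,
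\begin{gather*}
u\to v\ \text{ in }C([\tau,T];L^2)\cap L^2(\tau,T;H^1),\qquad \dv v=0,\\
\theta\rightharpoonup\Theta\ \text{ in }L^2(\tau,T;H^2),\qquad F\rightharpoonup-\Pi\ \text{ in }L^2(\tau,T;H^1).
\end{gather*}
By \eqref{p1}, we also have $u\rightharpoonup v$ in $L^2(0,T;H^1)$ and $\rho\to\eta$ in $C([0,T];H^{-1})$. Thus $\eta$ is transported by $v$. By \cite{DL}, $\eta\in C([0,T];L^2)$ and $\|\eta(t)\|=\|\rho_0\|$. On the other hand,
\[
\|\rho(t)\|^2-\|\rho_0\|^2=-\int_0^t\!\!\int\rho^2V=O(\nu^{-1/2})\qquad\text{uniformly on }[0,T].
\]
Hence $\rho\to\eta$ in $C([0,T];L^2)$.

On $(\tau,T)$ we have $V(F-\bP)\to0$ in $L^1$, so that $S\to2\mu|\mathbb Dv|^2$ in $L^1$. The temperature equation also gives $\rho\theta\to\eta\Theta$ in $C([\tau,T];H^{-1})$. Passing to the limit in the conservative form of \eqref{eqs} yields \eqref{ins}. With $k(t):=\frac12\int\eta|v|^2$, conservation of energy gives
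\begin{equation}\label{tot}
\int(\eta\Theta)(t)+k(t)=E\qquad(t>0).
\end{equation}

\step{Step II. The heat produced in the layer}
Write $Q^\nu=2\mu|\mathbb Du|^2+\lambda V^2$. We claim that, for all $t>0$ and all smooth $\psi\ge0$ on $\T$,
\begin{equation}\label{heat}
\liminf_{\nu\to\infty}\int_0^t\!\!\int Q^\nu\psi\ge\int Q_0\psi .
\end{equation}
This is trivial if $\dv u_0=0$. Otherwise $\inf\rho_0>0$. Fix $L>0$, and for $0\le s\le L$ set
\[
(\varrho^\nu,U^\nu,P^\nu_*)(x,s):=(\rho,u,P)(x,s/\nu).
\]
By \eqref{p1} and the conservation of energy, $U^\nu$ is bounded in $L^\infty(0,L;L^2)$ and $\dv U^\nu$ is bounded in $L^2(0,L;L^2)$. By Step I, $\varrho^\nu\to\rho_0$ in $C([0,L];L^2)$. The momentum equation reads
\[
(\varrho^\nu U^\nu)_s-\frac{\mu+\lambda}\nu\nabla\dv U^\nu=\frac1\nu\big[\mu\Delta U^\nu-\dv(\varrho^\nu U^\nu\otimes U^\nu)-\nabla P_*^\nu\big].
\]
The functions $U^\nu$, $\varrho^\nu|U^\nu|^2$ and $P_*^\nu$ are bounded in $L^\infty(0,L;L^1)$, so the right-hand side tends to zero in distributions. Every weak limit of $U^\nu$ therefore solves \eqref{layer}, and it lies in $L^2$ together with its divergence. Solutions in this class are unique, by the energy identity for variational parabolic problems. Hence $\dv U^\nu\rightharpoonup\dv U$ in $L^2$. For $\nu\ge L/t$,
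\[
\int_0^t\!\!\int Q^\nu\psi\ge\frac\lambda\nu\int_0^L\!\!\int(\dv U^\nu)^2\psi .
\]
Let $\nu\to\infty$, using weak lower semicontinuity, and then let $L\to\infty$. This proves \eqref{heat}.

\step{Step III. Two lower bounds}
Test the temperature equation with $\psi$ on $(0,t)$, where $t\le1$:
\[
\int(\rho\theta)(t)\psi=\int\rho_0\theta_0\psi+\int_0^t\!\!\int\big(Q^\nu\psi-PV\psi+\rho\theta u\cdot\nabla\psi+\kappa\theta\Delta\psi\big).
\]
By \eqref{p1} and \eqref{inh},
\[
\int_0^t\|PV\|_1\md s\le C\nu^{-1/2}\log\nu,\qquad
\int_0^t\|\rho\theta u\|_1\md s\le C\int_0^t\|\sqrt\rho\,\theta\|\md s\le Ct^{1/3}.
\]
Using also \eqref{L1} and \eqref{heat}, we let $\nu\to\infty$ and then $t\to0^+$ to find
\begin{equation}\label{low1}
\liminf_{t\to0^+}\int(\eta\Theta)(t)\psi\ge\int(\rho_0\theta_0+Q_0)\psi\qquad(\psi\ge0).
\end{equation}

Next, test the momentum equation with a smooth solenoidal field $\phi=\phi(x)$. The terms with $P$ and $\nabla\dv u$ vanish, and \eqref{p1} gives
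\[
\Big|\int\big((\rho u)(t)-\rho_0u_0\big)\cdot\phi\Big|\le C_\phi\sqrt t .
\]
By the definition of $v_0$, it follows that
\begin{equation}\label{mom}
\lim_{t\to0^+}\int(\eta v)(t)\cdot\phi=\int\rho_0v_0\cdot\phi .
\end{equation}
We have $k(t)\ge\int\eta v\cdot\phi-\frac12\int\eta|\phi|^2$. Letting $t\to0^+$ and then $\phi\to v_0$ in $L^2$, we obtain
\begin{equation}\label{low2}
\liminf_{t\to0^+}k(t)\ge k_0:=\frac12\int\rho_0|v_0|^2 .
\end{equation}

\step{Step IV. Identification of the initial data}
By \eqref{Q0}, $\int(\rho_0\theta_0+Q_0)+k_0=E$. Comparing this with \eqref{tot}, \eqref{low2} and \eqref{low1} for $\psi=1$, we see that
\[
k(t)\to k_0,\qquad \int(\eta\Theta)(t)\to\int(\rho_0\theta_0+Q_0)\qquad\text{as }t\to0^+ .
\]
Applying \eqref{low1} to both $\psi$ and $\|\psi\|_\infty-\psi$ now gives the second limit in \eqref{trace}. Finally, \eqref{mom} and $k(t)\to k_0$ imply
\[
\int\eta|v-\phi|^2(t)\to\int\rho_0|v_0-\phi|^2
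\]
for every smooth solenoidal $\phi$. Since $\eta\le2\rho^*$, letting $\phi\to v_0$ in $L^2$ gives the first limit in \eqref{trace}.
\end{proof}

\end{document}
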